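# Finite type 3-manifold invariants, the lantern relation and the 4-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garoufalidis and Levine proved that six filtrations of the vector space spanned by integral homology 3-spheres agree after reindexing, provided that two of them are replaced by their closures. We give a short proof, which needs no closures and uses neither claspers nor link diagrams. The main point is that the leading term of the alternating sum over an algebraically split link is a polynomial in linking numbers and triple linking numbers, quadratic in each component. The comparisons in both directions are read off from its monomials.

## 1. Introduction

### 1.1. Motivation

Let $\mathcal M$ be the $\mathbb Q$-vector space with basis the oriented diffeomorphism classes of integral homology 3-spheres, which we call *homology spheres*. Ohtsuki [Oh] defined finite type invariants using a filtration of $\mathcal M$ by algebraically split links, and Garoufalidis [Ga] proposed a variant using boundary links. Garoufalidis and Levine [GL] added blinks and three subgroups of the mapping class group, and compared all six filtrations. Their proof combines several inductions on link diagrams with the results of [GL1], [GL2] and [GO].

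Garoufalidis, Goussarov and Polyak [GGP] gave a second proof, which removes the closures and works over $\mathbb Z[1/2]$. It first develops the calculus of clovers, a counterpart of Habiro's claspers [Ha], and then compares the link filtrations with a seventh filtration. The refinements in [AL] and [Les] build on that calculus.

The purpose of this paper is to prove the theorem directly, in the form without closures. A graphical calculus turns out to be unnecessary. Its place is taken by the lantern relation and one lemma on 4-dimensional handles, each used twice.

### 1.2. Filtrations on $\mathcal M$ defined by surfaces

Let $\Sigma$ be a closed connected oriented surface in a homology sphere $M$, with positive side $M_+$. Fix a disc in $\Sigma$, and let $\pi$ be the fundamental group of its complement. We consider three subgroups of the mapping class group of $\Sigma$ relative to the disc:

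- $\mathcal T$, the kernel of the action on $\pi/[\pi,\pi]$;
- $\mathcal K$, the kernel of the action on $\pi/[\pi,[\pi,\pi]]$;
- $\mathcal L$, generated by the Dehn twists along curves that are null-homologous in $M_+$.

Write $M_f$ for the result of regluing $M$ along $\Sigma$ by $f$. For $G=\mathcal T,\mathcal K,\mathcal L$, let $IG\subset\mathbb QG$ be the augmentation ideal. Then $\mathcal F^G_m\subset \mathcal M$ is the span, over all $\Sigma\subset M$, of the images of $(IG)^m$ under $f\mapsto M_f$.

### 1.3. Filtrations on $\mathcal M$ defined by links

A framed link $L$ in a homology sphere $M$ is *admissible* if its linking numbers vanish and its framings are $\pm1$. Write $M_L$ for the result of surgery, and put
$$[M,L]=\sum_{L'\subset L}(-1)^{|L'|}M_{L'} .$$
The space $\mathcal F^{as}_m$ is spanned by these sums for admissible links with $m$ components. The space $\mathcal F^b_m$ is spanned by those for which $L$ is a *boundary link*, meaning that its components bound disjoint Seifert surfaces.

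Let $S=S_1\sqcup\dots\sqcup S_r\subset M$, where each $S_t$ is a compact oriented surface with two boundary curves. Frame one curve of each pair by $+1$ and the other by $-1$, relative to $S_t$. This framed link is an *$r$-pair blink*. The space $\mathcal F^{bl}_r$ is spanned by the sums
$$\beta(M,S)=\sum_{A\subset\{1,\dots,r\}}(-1)^{|A|}M_{\bigcup_{t\in A}\partial S_t}.$$
Adding tubes if necessary, we take each Seifert surface and each $S_t$ to be connected.

All six filtrations are decreasing. The *closure* of a subspace $\mathcal N\subset\mathcal M$ is $\widehat{\mathcal N}=\bigcap_n(\mathcal N+\mathcal F^{as}_n)$.

### 1.4. Statement of the results

**Theorem 1.** *For $m\ge0$ we have $\mathcal F^{\mathcal K}_m=\mathcal F^b_m$, $\ \mathcal F^{\mathcal T}_m=\mathcal F^{bl}_m$ and $\mathcal F^{\mathcal L}_m=\mathcal F^{as}_m$.*

**Theorem 2.** *For $m\ge0$ we have $\mathcal F^b_m\subset\mathcal F^{bl}_{2m}$.*

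**Theorem 3.** *For $r\ge0$ we have $\mathcal F^{bl}_r\subset\mathcal F^{as}_{\lceil 3r/2\rceil}$.*

**Theorem 4.** *For $m\ge0$ we have $\mathcal F^{as}_{5m}\subset\mathcal F^b_m$.*

Theorem 4 is a preliminary bound, used to finish the proof of the sharp one.

**Theorem 5.** *For $m\ge1$ we have $\mathcal F^{as}_{3m-2}=\mathcal F^{as}_{3m}\subset\mathcal F^b_m$.*

Together these give the main result of [GL, §1.5], in the form of [GGP].

**Corollary 1.1.** *For every $m\ge0$,*
$$\mathcal F^{\mathcal K}_m=\mathcal F^{\mathcal T}_{2m}=\mathcal F^{\mathcal L}_{3m}=\mathcal F^b_m=\mathcal F^{bl}_{2m}=\mathcal F^{as}_{3m}.$$
*This space also equals $\widehat{\mathcal F^{\mathcal K}_m}$, $\widehat{\mathcal F^b_m}$ and, for $m\geq1$, $\mathcal F^{bl}_{2m-1}$.*

*Proof.* For $m=0$ all the spaces are $\mathcal M$. For $m\ge1$, Theorems 2, 3 and 5 give
$$\mathcal F^b_m\subset\mathcal F^{bl}_{2m}\subset\mathcal F^{bl}_{2m-1}\subset\mathcal F^{as}_{3m-1}=\mathcal F^{as}_{3m}\subset\mathcal F^b_m .$$
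Now apply Theorem 1, and note that $\mathcal F^{as}_{3m}$ is its own closure. ∎

### 1.5. Plan of the proof

Section 2 proves Theorems 1 and 2. The argument for Theorem 1 is that of [GL], and is included for completeness. Theorem 2 rests on Johnson's observation [Jo3] that a separating twist has finite order in the abelianized Torelli group.

Section 3 constructs the polynomial. Its ingredients have the following sources.

- Levine [Lev] classified algebraically split links up to surgery equivalence by their triple linking numbers, and [GL1] applied this to finite type invariants. We need a relative version, which we prove by the bordism method of [CGO] and [GL3, §2.2].
- The lantern relation appears in [GL1] as an identity on three bands.
- Lescop [Les, §4] obtained a polynomial of the same shape for the universal finite type invariant, using claspers. Here the shape is established first, with no invariant at hand.
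- The connection between the IHX relation and the 4-torus is due to Habiro and Widmer [HW]. We need only the cup product of $T^4$, and not their handle diagram.

Section 4 proves Theorems 3, 4 and 5. The count in Theorem 3 is an algebraic form of the count of band penetrations in [GL2] and [GL]. Theorem 4 uses Johnson's reduction of separating twists to genus at most two [Jo1]. It replaces the inclusion $\mathcal F^{as}_{cm^{13}}\subset\mathcal F^{bl}_m$, which is the longest argument in [GL]. The path argument in Theorem 5 is a variant of [GL2, Lemma 3.2].

We know no earlier source for the direct proof of Proposition 3.3, for its use in both directions, or for the proof of Theorem 4.

## 2. Comparison of the surface and link filtrations

### 2.1. A review of twists and surgeries

We write $t_c$ for the Dehn twist along $c$, and use the following classical facts.

**(a)** Let $F\subset M$ be a compact oriented surface. Regluing along $F$ by $t_{c_1}^{\pm1}\cdots t_{c_k}^{\pm1}$ amounts to surgery on the curves $c_j$, placed at successive levels of $F\times I$ and framed $\mp1$ relative to $F$ [Li]. So the effect of this surgery on $F\times I$, relative to its boundary, depends only on the product in the mapping class group of $F$ relative to $\partial F$.

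**(b)** A disc with three holes contains curves $c_A$, enclosing the holes in $A\subset\{1,2,3\}$, whose twists satisfy the *lantern relation* $t_{123}t_1t_2t_3=t_{12}t_{13}t_{23}$ [Jo1].

**(c)** In genus at least 3, the group $\mathcal T$ is generated by the maps $t_ct_{c'}^{-1}$ with $c,c'$ cobounding a subsurface [Jo1], and $\mathcal K$ is generated by the twists along separating curves [Jo2].

**(d)** Let $F$ have genus $h\ge2$ and one boundary curve. Capping off the boundary induces a map of mapping class groups whose kernel is $\pi_1(U)$, where $U$ is the unit tangent bundle of the closed surface. The fibre corresponds to $t_{\partial F}^{\pm1}$ [FM, §4.2]. Since the Euler number is $2-2h$, the fibre has order $2h-2$ in $H_1(U)$.

**(e)** Surgery on a $\pm1$-framed knot $C$ changes $\operatorname{lk}(x,y)$ by $\mp\operatorname{lk}(x,C)\operatorname{lk}(y,C)$. Surgery on a pair $\partial S_t$ of a blink reglues the handlebody $S_t\times I$ by a map acting trivially on homology. By Mayer–Vietoris, it yields a homology sphere and preserves linking numbers outside $S_t$.

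For admissible links $L\cup K$ and $L\cup J$, where $K$ is a knot, the definition gives
$$[M,L\cup K]=[M,L]-[M_K,L],\tag{1}$$
and hence, by iteration,
$$[M_J,L]=\sum_{J'\subset J}(-1)^{|J'|}[M,L\cup J'].\tag{2}$$

### 2.2. Proof of Theorem 1

**Step 1.** *From surfaces to links.*

Adding trivial handles inside the fixed disc does not change $M_f$, so we may assume that $\Sigma$ has genus at least 3. Generate $G$ by the maps in (c), or by the twists defining $\mathcal L$, together with their inverses. The identity $1-fa=(1-f)+f(1-a)$ shows that $(IG)^m$ is spanned by the products
$$f(1-a_1)\cdots(1-a_m),$$
where $f\in G$ and the $a_i$ are generators. Write $f$ as a word in the generators, and place the curves of all the letters on successive parallel copies of $\Sigma$.

For $\mathcal K$ this gives an admissible boundary link, and for $\mathcal T$ it gives a blink. For $\mathcal L$, each curve bounds a 2-chain on the positive side of its level. It therefore has linking number zero with every curve on the negative side, including its own push-off, and the link is admissible.

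Perform the surgeries belonging to $f$. By (e), what remains is a link of the same kind in a homology sphere. By (a), its alternating sum is the image of the product above.

**Step 2.** *From links to surfaces.*

Suppose that a boundary link or a blink bounds $F_1,\dots,F_m$. Join the surfaces $\partial(F_i\times I)$ by $m-1$ tubes, obtaining a connected surface $\Sigma$ that contains the $F_i$. By (a), surgery on $\partial F_i$ is a regluing by an element $a_i$ of $\mathcal K$ or $\mathcal T$ respectively. The alternating sum is the image of $\prod(1-a_i)$.

For an admissible link, join the boundaries of the tubular neighbourhoods in the same way, and let $M_+$ be the exterior. The longitudes are null-homologous in $M_+$. So the surgeries are regluings by twists $a_i\in\mathcal L$, and $[M,L]$ is the image of $\prod(1-a_i)$. ∎

### 2.3. Proof of Theorem 2

In Step 2 above, choose Seifert surfaces $F_i$ of genus $h_i\ge2$. The kernel in (d) acts trivially on $H_1(F_i)$, so it maps into the group $\mathcal T$ of $\Sigma$. Hence $a_i^{2h_i-2}\in[\mathcal T,\mathcal T]$.

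The map $f\mapsto f-1$ is a homomorphism from $\mathcal T$ to the rational vector space $I\mathcal T/(I\mathcal T)^2$, so it kills $a_i$. Thus $\prod(1-a_i)\in(I\mathcal T)^{2m}$, and $\mathcal F^b_m\subset\mathcal F^{\mathcal T}_{2m}=\mathcal F^{bl}_{2m}$. ∎

## 3. The graded spaces and linking numbers

### 3.1. Marked homology spheres

Fix a compact oriented surface $S$ with no closed components, possibly empty, and a basis of $H_1(S)$. Let $\mathcal M(S)$ be the vector space on the diffeomorphism classes of homology spheres $M$ equipped with an embedding of $S$. Let $\mathcal F_n(S)\subset\mathcal M(S)$ be spanned by the sums $[M,L]$, where $L$ is an admissible $n$-component link disjoint from $S$. The link may have nonzero linking numbers with curves on $S$. Put
$$\mathcal G_n(S)=\mathcal F_n(S)/\mathcal F_{n+1}(S).$$
Identities (1) and (2) hold in $\mathcal M(S)$, and $\mathcal F_n(\emptyset)=\mathcal F^{as}_n$.

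Order and orient the components $L_1,\dots,L_n$. For a curve $a$ disjoint from $L$, put
$$\ell(a)=\sum_i\operatorname{lk}(a,L_i)\,e_i\in\mathbb Z^n.$$
Let $M^0$ be the result of $0$-surgery on $L$. Then $\ell$ identifies $H_1(M^0)$ with $\mathbb Z^n$, and is induced by a map $p:M^0\to T^n$. The *data* of $(M,L)$ are

- the coordinates $\mu_{ijk}$ of $p_*[M^0]\in H_3(T^n)=\Lambda^3\mathbb Z^n$, which are the triple linking numbers;
- the numbers $\lambda_{i,a}=\operatorname{lk}(L_i,a)$, for $a$ in the basis of $H_1(S)$.

The $\mu_{ijk}$ are antisymmetric, and we take those with $i<j<k$ as independent variables. The *indices* of $\mu_{ijk}$ are $i,j,k$, and the only index of $\lambda_{i,a}$ is $i$.

Let $F$ be a Seifert surface for $L_k$ that misses the other components; it may meet $S$. Capped off in $M^0$, it is Poincaré dual to the $k$-th coordinate of $\ell$. If $(a_s,b_s)$ is a symplectic basis of $H_1(F)$, it follows that
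$$\sum_{i<j}\mu_{ijk}\,e_i\wedge e_j=\sum_s\ell(a_s)\wedge\ell(b_s).\tag{3}$$

A surface with no closed components is a thickened graph. By taking band sums with meridians, we can embed it in the complement of a given link or thickened graph, with arbitrarily prescribed linking numbers between the two. We use this freedom repeatedly. For example, *all integer data occur*: choose $L_1,L_2,\dots$ in turn as boundaries of surfaces, using (3), and then embed $S$.

### 3.2. Surgery equivalence

Let $(M,L)$ and $(M',L')$ be as above, with $n$ components each. Let $X$ and $X'$ be the exteriors of $L\cup S$ and $L'\cup S$. Identify their boundaries using the meridians, the $0$-framed longitudes and the embeddings of $S$. By a *cobordism* we mean a compact connected oriented 4-manifold $W$ with
$$\partial W=-X\cup(\partial X\times I)\cup X',$$
together with a map $W\to T^n$ extending $p$ and $p'$.

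**Lemma 3.1.** *A cobordism can be changed into the trace of surgery on a link $J\subset X$ such that $L\cup J$ is admissible. The only changes needed are surgeries on interior circles that are null-homotopic in $T^n$, and connected sums with $\pm\mathbb{CP}^2$.*

*Proof.* Build $W$ on $X\times I$ with handles of index 1, 2 and 3. Slide one foot of each 1-handle along a path in $X$ until it is next to the other foot. The handle then forms a boundary connected summand $S^1\times D^3$. Since $\pi_1(X)\to\mathbb Z^n$ is onto, we can choose the path so that this summand maps null-homotopically to $T^n$. Replace it by $D^2\times S^2$, and extend the map. This trades the 1-handle for a 2-handle. Treat the 3-handles in the same way, viewing them as 1-handles on $X'$.

Now $W$ is the trace of surgery on a framed link $J\subset X$. Since $M_J\cong M'$ is a homology sphere, the linking matrix of $J$ in $M$ is unimodular. Add two split unknots framed $+1$ and $-1$, making the matrix odd and indefinite. Such a matrix is congruent over $\mathbb Z$ to a diagonal matrix with entries $\pm1$ [MH, Ch. II, §4]. Realize the congruence by handle slides in $X$.

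Each component of $J$ bounds a disc in $W$, so it is null-homotopic in $T^n$. Its linking numbers with $L$ therefore vanish. ∎

**Lemma 3.2.** *The class of $[M,L]$ in $\mathcal G_n(S)$ depends only on the data and the framings.*

*Proof.* Suppose that $(M,L)$ and $(M',L')$ have the same data and framings. Write $M^0=X\cup N$ and $M'^0=X'\cup N$, where $N$ is a disjoint union of handlebodies. Since $\lambda=\lambda'$, the maps $p$ and $p'$ agree on $H_1(N)$, so after a homotopy they agree on $N$.

They then define a map $-X\cup X'\to T^n$ representing $\mu'-\mu=0$ in $H_3(T^n)$. Oriented bordism equals homology in dimension 3, because $\Omega_1=\Omega_2=\Omega_3=0$. So a cobordism exists. Lemma 3.1 gives $[M',L']=[M_J,L]$, and by (2) this is congruent to $[M,L]$ modulo $\mathcal F_{n+1}(S)$. ∎

### 3.3. The polynomial $\Phi$

Let $\Phi(\mu,\lambda)\in\mathcal G_n(S)$ be the class of $[M,L]$, where $L$ has data $(\mu,\lambda)$ and all framings $+1$.

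**Proposition 3.3.** *The function $\Phi$ is a polynomial in the variables $\mu_{ijk}$ and $\lambda_{i,a}$, and its coefficients span $\mathcal G_n(S)$. In each of its monomials, each index $1,\dots,n$ occurs exactly twice.*

*Proof.* For $n=0$ this is Lemma 3.2. Otherwise single out an index, say $n$, and fix the data not involving it. Regard $\Phi$ as a function $\phi(x)$ of the vector $x=(\mu_{ijn},\lambda_{n,a})$. If $L^*$ is an $(n-1)$-component link with the fixed data, write $x(K)$ for the remaining data of $L^*\cup K$.

**Step 1.** *A source of relations.*

Call a link $J=\bigcup J_q$ in $M-(L^*\cup S)$ *neutral* if $L^*\cup J$ is admissible and $(M_J,L^*,S)\cong(M,L^*,S)$. In that case (2) gives
$$\sum_q[M,L^*\cup J_q]=0\quad\text{in }\mathcal G_n(S).$$
A knot and its $0$-framed parallel, framed $+1$ and $-1$, are neutral by (a). So reversing the framing of any one component changes the sign of $[M,L]$ in $\mathcal G_n(S)$. It follows that the values of $\Phi$ span $\mathcal G_n(S)$. It also follows that a neutral link with framings $\epsilon_q$ satisfies
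$$\sum_q\epsilon_q\,\phi(x(J_q))=0.\tag{4}$$

**Step 2.** *The function $\phi$ is a quadratic form.*

Let vectors $x,y,z$ be given. Form a surface $F$ from a three-holed disc $P$ by gluing a surface with one boundary curve to each hole. Using (3), embed $F$ in $M-L^*$ so that these three curves have the triple linking numbers specified by $x,y,z$. Then embed $S$ in $M-(L^*\cup P)$, with the specified linking numbers with $L^*$ and with the three curves.

Place the seven lantern curves at different levels of $P\times I$. They bound disjoint surfaces in $F\times I$, so by (a) and (b) they form a neutral link. By (3), their vectors are the seven nonempty subsums of $x+y+z$. Hence (4) reads
$$\phi(x+y+z)+\phi(x)+\phi(y)+\phi(z)=\phi(x+y)+\phi(x+z)+\phi(y+z).$$
This says that $\phi(0)=0$ and that
$$B(x,y)=\phi(x+y)-\phi(x)-\phi(y)$$
is biadditive. Reversing the orientation of $L_n$ shows that $\phi(-x)=\phi(x)$. Therefore $B(x,-x)=-2\phi(x)$, that is, $\phi(x)=\tfrac12B(x,x)$.

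**Step 3.** *Conclusion.*

Every variable has an index. By Step 2, $\Phi$ is therefore a polynomial of degree at most 2 in each variable separately. Interpolating at $0,\pm1$, one variable at a time, shows that $\Phi$ is a polynomial. By Step 2 again, it is homogeneous of degree 2 in the variables with any given index. ∎

**Remark 3.4.** The interpolation also shows that the coefficient of a monomial is a linear combination of values of $\Phi$ at points where all variables absent from that monomial are zero.

### 3.4. A 3-term relation

In this section $S=\emptyset$. A monomial in which each index occurs twice determines a trivalent graph $\Gamma$ without loops, with edges labelled $1,\dots,n$. The vertices are the factors $\mu_{ijk}$, counted with multiplicity, and edge $i$ joins the two factors with index $i$. Conversely, $\Gamma$ determines the monomial up to sign. Let $c(\Gamma)$ be its coefficient in $\Phi$, defined up to sign.

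**Proposition 3.5 (IHX).** *Let an edge $e$ of $\Gamma$ meet the edges $i,j$ at one end and $k,l$ at the other, where $i,j,k,l$ are distinct. Form $\Gamma'$ and $\Gamma''$ by regrouping these edges as $ik\,|\,jl$ and $il\,|\,jk$. Then $c(\Gamma)=\pm c(\Gamma')\pm c(\Gamma'')$.*

*Proof.* Take $e=n$, keep the notation of the previous proof, and let $X$ be the exterior of $L^*$. Map $(X\times I)\,\#\,T^4$ to $T^{n-1}$, using $p$ on the first summand and the inclusion of the $ijkl$-subtorus on the second. Lemma 3.1 changes this cobordism into the trace $W$ of a neutral link $J$. Put $x_q=x(J_q)\in\Lambda^2\mathbb Z^{n-1}=H_2(T^{n-1})$.

Consider the closed manifold $V=W\cup_\partial-(X\times I)$, with its map $p$ to $T^{n-1}$. Then $p_*[V]=[T^4]$. Indeed this holds before the changes of Lemma 3.1, and those changes preserve the class.

Cap off a Seifert surface for $J_q$ in $X$ with the core of its handle, obtaining a class $A_q\in H_2(W)$. We have $A_q\cdot A_{q'}=\epsilon_q\delta_{qq'}$, and $p_*A_q=x_q$ by (3). The group $H_2(W)$ is generated by the $A_q$ and by $H_2(X)$, and $H_2(X)$ has zero intersection with all of $H_2(W)$.

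Let $u\in H^2(T^{n-1};\mathbb Q)$. The group $H_2(X)$ is generated by boundary tori, whose longitudes are killed by $\ell$. So $p^*u$ vanishes on $X\times I$, and its Poincaré dual in $V$ comes from $H_2(W;\mathbb Q)$. Intersecting with the $A_q$ shows that this dual is $\sum\epsilon_qu(x_q)A_q$ modulo $H_2(X;\mathbb Q)$. Taking its square gives
$$\sum_q\epsilon_q\,u(x_q)^2=\langle u^2,[T^4]\rangle=2\,(u_{ij}u_{kl}-u_{ik}u_{jl}+u_{il}u_{jk}),$$
where $u_{ij}=u(e_{ij})$ and $e_{ij}=e_i\wedge e_j$. Since $u$ is arbitrary,
$$\sum_q\epsilon_q\,x_q^2=2\,(e_{ij}e_{kl}-e_{ik}e_{jl}+e_{il}e_{jk})$$
in the symmetric square of $\Lambda^2\mathbb Z^{n-1}$. Apply $B$ and use (4):
$$B(e_{ij},e_{kl})-B(e_{ik},e_{jl})+B(e_{il},e_{jk})=0 .$$

These three values of $B$ are the coefficients in $\phi$ of $\mu_{ijn}\mu_{kln}$, $\ \mu_{ikn}\mu_{jln}$ and $\mu_{iln}\mu_{jkn}$. The relation holds for all values of the variables not involving $n$, so it holds for the coefficient of each monomial in those variables. ∎

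## 4. Comparison of the three link filtrations

### 4.1. Proof of Theorem 3

Fix the abstract surface $S=S_1\sqcup\dots\sqcup S_r$ of a blink, together with the signs of its boundary curves. For each $S_t$, choose a standard homology basis $c,a_1,b_1,\dots,a_h,b_h$. Here $c$ is a boundary curve and $(a_s,b_s)$ belongs to the $s$-th handle.

The sum $\beta$ of §1.3 defines a linear map $\beta:\mathcal M(S)\to\mathcal M$, and $\beta\mathcal F_n(S)\subset\mathcal F^{as}_n$ by (e). Since $\mathcal F_0(S)=\mathcal M(S)$, it suffices to show that
$$\beta\mathcal F_n(S)=\beta\mathcal F_{n+1}(S)\qquad\text{whenever }2n<3r.\tag{5}$$

By Proposition 3.3, a monomial of $\Phi$ has at most $2n$ factors $\lambda_{i,a}$. So for some $t$ it involves at most two basis curves of $S_t$. Take any data in which the variables absent from the monomial vanish, and choose a link $L$ with the required $\mu$. We embed $S_t$, with the required linking numbers, so that surgery on $\partial S_t$ has no effect. One of the following cases applies.

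**Case 1.** *We require $\ell(c)=0$.*

Embed $S_t$ as the boundary connected sum of a surface carrying the $a_s,b_s$ and a small Hopf band with core $c$. Then $c$ is a meridian of the other boundary curve $c'$. Its surface framing is $\pm1$, according to the sign of the Hopf band. Choose that sign so that its surgery framing is $0$. An integrally framed knot and a $0$-framed meridian cancel within a tubular neighbourhood of the knot [GS, §5.3].

**Case 2.** *For each $s$, we require $\ell(a_s)=0$ or $\ell(b_s)=0$.*

Embed $S_t$ as an annulus with $h$ thin tubes attached. Route the annulus to obtain $\ell(c)$. Let the meridian of the $s$-th tube be a member of $(a_s,b_s)$ with $\ell=0$, and route the tube to give the other member its required value. The boundary curves cobound the annulus, which induces the same framings as $S_t$. By (a), the two surgeries cancel in a neighbourhood of the annulus.

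In either case, embed the other components of $S$ away from this neighbourhood, with their required linking numbers. Then $\beta[M,L]=0$, since its terms cancel in pairs. By Proposition 3.3 and Remark 3.4, such elements $[M,L]$ span $\mathcal G_n(S)$. This proves (5). ∎

### 4.2. Proof of Theorem 4

Let $E_{k,n}$ be spanned by the sums $[M,Q\cup L]$, where $Q\cup L$ is admissible, $|Q|=k$, $|L|=n$, and the following holds:

> The components of $Q$ bound disjoint Seifert surfaces in $M-L$, and every curve on these surfaces has linking number zero with every component of $L$.

Then $E_{0,5m}=\mathcal F^{as}_{5m}$ and $E_{m,0}=\mathcal F^b_m$. So it suffices to prove that $E_{k,n}\subset E_{k+1,n-5}$ for $n\ge5$.

Write $L=K\cup L^*$, where $K$ is a knot. Let $Y$ be the complement of $L^*$ and the Seifert surfaces of $Q$. By Alexander duality $K$ is null-homologous in $Y$, so it has a Seifert surface $F\subset Y$. Let $\ell$ record linking numbers with $L^*$.

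**Step 1.** *We may assume that $F$ is a disc with holes, with a one-holed torus glued to each hole, and that the curves on each torus link at most two components of $L^*$ in total.*

Let $(a,b)$ be a pair in a symplectic basis of $H_1(F)$, with $\ell$-values $(x+y,z)$. Attach a thin tube along an arc in $Y$, creating a new pair $(a',b')$ with values $(y,0)$. Replace the two pairs by
$$(a-a',\,b),\qquad(a',\,b+b').$$
The basis is still symplectic, and these pairs have values $(x,z)$ and $(y,z)$. The second entry of a pair can be split in the same way.

After finitely many such moves, each basis element links at most one component of $L^*$. The mapping class group maps onto the symplectic group [FM, Ch. 6], so every symplectic basis comes from a decomposition of $F$ of the stated form.

**Step 2.** *The twist $t_K$ is a product of twists $t_{C_j}^{\pm1}$, where each $C_j$ bounds a subsurface $F_j\subset F$ whose curves link at most four components of $L^*$ in total.*

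Suppose that a curve in the holed disc encloses three or more holes. Divide them into three nonempty groups. The lantern relation expresses its twist through twists along curves enclosing fewer holes. By induction, we reach curves enclosing at most two holes, and Step 1 applies.

**Step 3.** *Conclusion.*

Place the $F_j$ at successive levels of $F\times I$. By (a), surgery on $K$ is the same as surgery on all the $C_j$, with suitable framings $\pm1$. Let $M_j$ be the result of surgery on $C_1,\dots,C_{j-1}$. By (1), the following sum telescopes:
$$[M,Q\cup K\cup L^*]=\sum_j[M_j,\;Q\cup C_j\cup L^*].$$
In the $j$-th term, choose four components of $L^*$, including all those that link curves on $F_j$. Remove these four from the link using (1).

In $M$, the other $n-5$ components have linking number zero with the curves on $F_j$ and on the Seifert surfaces of $Q$. They also have linking number zero with every curve on which surgery has been performed. By (e), the former linking numbers remain zero. So every resulting term lies in $E_{k+1,n-5}$. ∎

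### 4.3. Proof of Theorem 5

Take $S=\emptyset$. By Proposition 3.3, the space $\mathcal F^{as}_n/\mathcal F^{as}_{n+1}$ is spanned by the $c(\Gamma)$, where $\Gamma$ is trivalent with $n$ edges. It therefore vanishes unless $3$ divides $n$. This proves that $\mathcal F^{as}_{3m-2}=\mathcal F^{as}_{3m}$.

Now let $n=3m$, so that each graph has $2m$ vertices. Let $\mathcal B$ be the image of $\mathcal F^b_m\cap\mathcal F^{as}_{3m}$ in $\mathcal G_{3m}(\emptyset)$.

**Step 1.** *If $\Gamma$ has a perfect matching, then $c(\Gamma)\in\mathcal B$.*

The matching is a set $P$ of $m$ indices, and each variable of the monomial has exactly one index in $P$. Take any $\mu$ supported on these variables. Realize it as follows. Use a trivial link for the indices outside $P$. For the indices in $P$, use the boundaries of disjoint surfaces in its complement, chosen according to (3).

For this link, (1) shows that $[M,L]\in\mathcal F^b_m$. Thus $\Phi(\mu)\in\mathcal B$, and Remark 3.4 gives the claim.

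**Step 2.** *Every $c(\Gamma)$ lies in $\mathcal B$.*

Choose a simple path in each component of $\Gamma$. We use induction on the number of vertices not on the paths. Suppose first that there are none. Each component of a trivalent graph has an even number of vertices, so alternate edges of the paths form a perfect matching.

Otherwise some edge $e$ joins a vertex $v$ on a path to a vertex $w$ off the paths. If $v$ is an end of its path, extend the path along $e$. If not, let $i,j$ be the edges of the path at $v$, and let $k,l$ be the edges at $w$ other than $e$. These four edges are distinct, so Proposition 3.5 applies. In both $\Gamma'$ and $\Gamma''$, the edges $i$ and $j$ meet opposite ends of $e$. Inserting $e$ between them gives a path with one more vertex. By induction $c(\Gamma')$ and $c(\Gamma'')$ lie in $\mathcal B$, and hence so does $c(\Gamma)$.

**Step 3.** *Conclusion.*

We have shown that $\mathcal F^{as}_{3m}\subset\mathcal F^b_m+\mathcal F^{as}_{3m+3}$ for every $m\geq1$. Iterating gives $\mathcal F^{as}_{3m}\subset\mathcal F^b_m+\mathcal F^{as}_{5m}$. By Theorem 4, the right side is $\mathcal F^b_m$. ∎

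**Remark 4.1.** The proof also works over $\mathbb Z[1/2]$, the coefficient ring of [GGP]. Apart from division by 2, we divided only by $2h_i-2$ in §2.3. The lantern induction and the telescoping sum of §4.2 show that $\mathcal F^b_m$ is spanned by boundary links whose Seifert surfaces have genus at most 2. After adding tubes we may take $h_i=2$.
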